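# Below 2 for Scheduling with Testing and Arbitrary Testing Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** In scheduling with testing, a job either runs for a known upper limit or is first tested, which takes time and reveals a possibly shorter processing time. For job-dependent testing times, the best known competitive ratio for the total completion time on one machine is $2.3166$ for deterministic and $2.1523$ for randomized algorithms. Deterministic index rules cannot go below $2$. We give a deterministic algorithm that is $1.98$-competitive for arbitrary testing times, upper limits and weights, up to an additive term that depends neither on the number of jobs nor on the hidden processing times. The known lower bound is $1.8667$. The algorithm bases both its testing and its ordering decisions on earlier test results, through a potential function with two moving levels.

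## 1 Introduction

A test may reveal that a job is short, but every unfinished job waits while it runs. Dürr, Erlebach, Megow and Meißner [6] introduced an adversarial model of this trade-off and gave a $2$-competitive algorithm for unit testing times. They asked whether a deterministic algorithm can go below $2$, and they proposed studying job-dependent testing times. The algorithms developed since for job-dependent testing times are index rules, or randomized or preemptive variants of them, and their guarantees all exceed $2$. This paper shows that an adaptive algorithm gets below $2$ in the general model.

### 1.1 Problem Definition

A single machine has to complete $n$ jobs. Job $j$ has a known weight $w_j>0$, a known testing time $t_j\ge0$, a known upper limit $u_j\ge 0$, and a hidden processing time $p_j\in[0,u_j]$. The job can be run untested in time $u_j$. Alternatively, it can be tested in time $t_j$, which reveals $p_j$, and processed at any later point in time $p_j$. Operations are not interrupted. The objective is to minimize $\sum_j w_jC_j$, where $C_j$ is the completion time of job $j$.

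We write $ALG$ for the cost of an algorithm and $OPT$ for the optimal cost when all $p_j$ are known. The optimum spends time $q_j:=\min\{u_j,t_j+p_j\}$ on job $j$ and orders the jobs by Smith's rule [9].

### 1.2 Preliminaries and Related Work

For unit weights and unit testing times, Dürr et al. [6] prove that the best deterministic ratio lies between $1.8546$ and $2$. Rozhoň [8] determines the best asymptotic ratio when, in addition, all jobs have the same upper limit $u$. Its maximum over $u$ is $1.8667\ldots$, which is therefore a lower bound for the general problem, even if lower-order additive terms are allowed.

For arbitrary testing times, Albers and Eckl [1] gave a $4$-competitive algorithm. Liu, Liu, Wong and Zhang [7] improved the ratio to $2.3166$, and to $2.1523$ with randomization. Buld and Schulz [4] extended both bounds to arbitrary weights. These two bounds are the best that we know of. The deterministic algorithms fix the tested jobs in advance by a threshold on $u_j/t_j$, and they order operations by priority values.

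When tests are obligatory [5], Buld [3] reduces every instance to a few extremal job types. He shows in this way that the index rule $1$-SORT has competitive ratio exactly $(1+\sqrt5)/2$.

We build on several earlier ideas.

- The potential evaluates continuations made of extremal job types, in the spirit of the instance reductions in [3, 6].
- Processing the first long outcomes at once and deferring later ones is the idea of the algorithm UTE [6, 8].
- History-dependent thresholds appear for unit testing times in [6, 8].
- Acting against the currently worst scenario is the principle behind Blackwell's approachability theorem [2].

### 1.3 Contributions

Our main result, Theorem 6, is a deterministic algorithm for arbitrary weights, testing times and upper limits with ratio $1.98$ up to an additive term. For unit weights the guarantee is
$$ALG\le 1.98\cdot OPT+C\cdot\max_j\min\{t_j,u_j\},$$
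where $C$ is an absolute constant. The best asymptotic deterministic ratio of the general problem thus lies in $[1.8667,\,1.98]$, where the previous upper bound was $2.3166$. In the asymptotic sense, this answers the question of [6], and does so for job-dependent testing times.

The method is our second contribution. With arbitrary testing times, the job that is cheapest to test and the job with the smallest upper limit may be different. We keep one level for each quantity. We prove that in every state either a level can be raised or an operation can be performed, at essentially no cost in the potential.

The result has two limits. It does not determine the optimal ratio. Also, the constant $C$ is large, so for instances whose cost is dominated by a few jobs, $2.3166$ remains the better deterministic guarantee.

### 1.4 Outline of the Paper

Section 2 develops the potential method. Section 3 defines the algorithm, compares it with index rules, and proves the main theorem. Section 4 lists open questions. Appendix A verifies the numerical inequalities.

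## 2 A Two-Level Potential Method

The method has three parts.

1. **Levels.** We maintain lower bounds $a$ and $b$ on the remaining testing times and upper limits.
2. **Scenarios.** We evaluate a one-parameter family of futures in which all remaining jobs lie at these levels. The potential is the worst excess over $1.98\cdot OPT$ in this family, plus reserves.
3. **Moves.** We bound the change in the potential when an operation is performed and when a level is raised.

Throughout, $R:=1.98$ and $\varepsilon:=10^{-3}$.

Except in the statement of Theorem 6, we divide $t_j,u_j,p_j,q_j$ by $w_j$ and call the quotients *lengths*. An operation of job $j$ with length $s$ takes time $w_js$. It adds $w_jsP$ to the objective, where $P$ is the weight of the jobs unfinished at its start. Let $\mathrm{cost}$ be the sum of these contributions so far. If $M(s)$ is the weight of the jobs with $q_j>s$, Smith's rule gives
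$$OPT=\frac12\int_0^\infty M(s)^2\,ds+\frac12\sum_jw_j^2q_j. \tag{1}$$

A job is *untouched*, *pending* (tested but not yet processed), or *finished*. When a job is first touched, the algorithm assigns it a *size* $\sigma_j\le q_j$. Pending jobs also satisfy $p_j\le\sigma_j$. We use the following notation.

- $x$ and $d$ are the untouched and the pending weight, so that $P=x+d$.
- $D(s)$ is the weight of the pending jobs of size greater than $s$.
- $N(s)$ is the weight of the finished jobs of size greater than $s$.

**Definition 1.** Levels $a,b>0$ are *admissible* if

- $(1+\varepsilon/2)\,a\le b\le2.2\,a$,
- every untouched job has $t_j\ge a$ and $u_j\ge b$, and
- every pending job has $\sigma_j\ge b$.

For admissible levels, let
$$\ell:=b-a,\qquad \eta:=0.9\max\{0,\,b-1.8a\},\qquad h:=\max\{2a,\ (b+2.2a)/2\}.$$
Then $b\le h\le 2.2a$ and $0\le\ell-\eta\le0.84a$.

A *scenario* is a number $\gamma\in[0,x]$. We put $y:=d+\gamma$ and $z:=x-\gamma$, so that $y+z=P$. The scenario describes the following future. First, untouched jobs of weight $\gamma$ are tested at length $a$ and turn out to have size $b$. Then the other untouched jobs, of weight $z$, are tested at length $a$ and have processing time zero. Finally, the pending weight $y$ is processed. Define
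$$L(s):=\begin{cases}P,&0\le s<a,\\ y,&a\le s<b,\\ D(s),&b\le s<h,\\ 0,&s\ge h,\end{cases}$$
and
$$f(\gamma):=a\gamma P+\frac12\int_0^\infty\Big(L^2-R\,(N+L)^2\Big)ds+\eta\,yz+\frac{\varepsilon}{2}aP^2 .$$
The potential is
$$\Phi:=\mathrm{cost}+\max_{0\le\gamma\le x}f(\gamma).$$

The first two terms of $f$ estimate the remaining cost in the scenario minus $R$ times the optimum. The term $\eta yz$ and the cutoff at $h$ are reserves that are released when $a$ rises. The last term absorbs errors caused by the indivisibility of jobs. This interpretation is not used in the proofs.

Let $G:=RN+0.98L$, which is non-increasing in $s$. The integrand $\frac12(L^2-R(N+L)^2)$ has partial derivatives $-G$ in $L$ and $-(G+L)$ in $N$. Increasing $L$ from $L_1$ to $L_2$ changes it by
$$-(L_2-L_1)\big(RN+0.49(L_1+L_2)\big)\ \le\ -0.49\,(L_2^2-L_1^2). \tag{2}$$

The function $f$ is homogeneous of degree one in lengths and of degree two in weights. When we analyze a move, we therefore *normalize* the current state to $a=P=1$. In these units, let
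$$\nu:=\frac{1+\eta(z-y)}{\ell}>0 .$$
Then $f'(\gamma)=\ell\nu-\int_1^bG\,ds$ and $f''=-0.98\ell-2\eta\le-0.49\varepsilon$. Hence the maximizer $\gamma^*$ is unique. On $[1,b)$ we have $0.98y\le G(s)\le G(1)$, so the optimality conditions at $\gamma^*$ give
$$z>0\ \Rightarrow\ G(1)\ge\nu,\qquad\qquad \gamma^*>0\ \Rightarrow\ \nu\ge0.98y. \tag{3}$$

We consider two kinds of *finishing step*. Each has a *rate*, stated in normalized units.

- An untouched job is finished by consecutive operations of total length $e$ and receives a size $\sigma\in[a,b]$. The rate is
$$\Delta(e,\sigma):=e-1-\gamma-\eta y-(\sigma-1)(y+\nu).$$
- A pending job of smallest size $\sigma$ is processed, where $\sigma\le h$. The rate is
$$\Delta_{\rm pend}(\sigma):=(\ell-\eta)z+(\sigma-b)x-\gamma .$$

**Lemma 2.** *There is an absolute constant $K$ such that the following holds for all admissible levels and every job $j$ of weight $w$.*

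1. *If $j$ has $t_j=a$, is tested, and becomes pending with size at least $b$, then $\Phi$ does not increase.*
2. *If a finishing step for $j$ has rate at most $\varepsilon/2$ at $\gamma^*$, then $\Phi$ increases by at most $aw(Kw-\varepsilon P/2)$.*

*Proof.* Normalize the state before the step. We compare each scenario $\tilde\gamma$ after the step with a suitable scenario $\gamma$ before it.

For the first claim, take $\gamma=\tilde\gamma+w$. Then $P$, $y$ and $z$ are unchanged. The test costs $w$, and the term $a\gamma P$ falls by $w$. The function $L$ can only increase, which does not increase $f$ by (2).

For the second claim, suppose first that $j$ is untouched. Put $\lambda:=(\sigma-1)/\ell\in[0,1]$ and take $\gamma=\tilde\gamma+\lambda w\in[0,x]$. The step has the following effects.

- $\gamma$ and $y$ fall by $\lambda w$, $z$ falls by $(1-\lambda)w$, and $P$ falls by $w$.
- $L$ falls by $w$ on $[0,1)$ and by $\lambda w$ on $[1,b)$.
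- $N$ rises by $w$ on $[0,\sigma)$.

The coefficient of $w$ in the change of $\mathrm{cost}+f$ is therefore
$$e-(\lambda+\gamma)-1+\Big[\lambda\int_1^bG\,ds-\int_1^\sigma(G+y)\,ds\Big]-\eta\big(\lambda z+(1-\lambda)y\big)-\varepsilon .$$
Since $G$ is non-increasing, the bracket is at most $-\lambda\ell y$. The coefficient is thus at most $\Delta(e,\sigma)-\varepsilon$.

If $j$ is pending, take $\gamma=\tilde\gamma$. Now $P$ and $y$ fall by $w$. On $[0,\sigma)$, $L$ falls by $w$ and $N$ rises by $w$. Using $p_j\le\sigma$ and $D(s)=d$ for $s<\sigma$, the coefficient of $w$ is at most
$$\sigma-\gamma-\big(1+\ell y+(\sigma-b)d\big)-\eta z-\varepsilon=\Delta_{\rm pend}(\sigma)-\varepsilon .$$

In both cases the remaining terms are $O(w^2)$ with an absolute constant. Indeed, $f$ is quadratic in quantities that change by at most $w$, and $L$ and $N$ change only on $[0,2.2)$.

Both rates are affine in $\gamma$ with absolutely bounded slope, because $(\sigma-1)\nu=\lambda(1+\eta(z-y))$. Moreover, $f(\gamma)\le f(\gamma^*)-0.245\,\varepsilon(\gamma-\gamma^*)^2$. For every $\tilde\gamma$, the new value of $\mathrm{cost}+f$ thus exceeds the old potential by at most
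$$-\frac\varepsilon2w+O(w)\,|\gamma-\gamma^*|-0.245\,\varepsilon(\gamma-\gamma^*)^2+O(w^2)\ \le\ -\frac\varepsilon2w+Kw^2 .$$
Undoing the normalization proves the claim. ∎

For raising the levels, we define, in normalized units,
$$(m,\beta):=\begin{cases}(0,\ 0.98),&b\le1.8,\\ (1.62,\ 0.539),&b>1.8,\end{cases}$$
and
$$Q(y):=-0.948y^2+1.36y-0.49+\varepsilon/2 .$$
The maximum of $Q$ is $1.36^2/3.792-0.4895$, which is negative.

**Lemma 3.** *Normalize, and evaluate all quantities at $\gamma=\gamma^*$. In each of the following cases, a sufficiently small raise does not increase $\Phi$, provided that it is admissible.*

1. *Raising $a$ alone, if $\ \gamma+\varepsilon/2<z\nu+0.49z^2+m\,yz+\beta D(h)^2$.*
2. *Raising $b$ alone, if $b<1.8$.*
3. *Raising $b$ alone, if $1.8\le b<2.2$, $D(h)=d$, and*
$$S_1:=-0.49y^2+0.245d^2+0.9yz<0.$$
4. *Scaling $a$ and $b$ by a common factor, if $b=1.8$, $D(h)=d$, and*
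$$S_2:=\gamma+\varepsilon/2-1.25z-0.49z^2-0.882y^2<0.$$
5. *Scaling $a$ and $b$ by a common factor, if $b=2.2$.*

*Proof.* In case 2, $\eta$ and $h$ stay fixed and $L$ can only increase. By (2), $f$ does not increase in any scenario.

For the other cases, note that $N$ and $D$ are step functions, and $\eta$ and $h$ are piecewise linear in $(a,b)$. A small raise by $\delta$ therefore turns $f$ into $f+\delta f_1$, where $f_1$ is a polynomial in $\gamma$. Since $\gamma^*$ is the unique maximizer of $f$, it suffices to show $f_1(\gamma^*)<0$.

By (2), the contributions to $f_1$ per unit of increase of each parameter are as follows.

| Parameter | Change of $L$ | Contribution |
|---|---|---|
| $a$ | from $y$ to $1$ | $\gamma+\varepsilon/2-zG(1)-0.49z^2$ |
| $b$ | from $D(b)$ to $y$ | at most $-0.49(y^2-D(b)^2)$ |
| $h$ | from $0$ to $D(h)$ | at most $-0.49D(h)^2$ |
| $\eta$ | none | $yz$ |

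By (3), $zG(1)\ge z\nu$.

In case 1, $\eta$ falls at speed $m$ and $h$ rises at speed $\beta/0.49$, which gives $f_1<0$.

In case 3, $\eta$ and $h$ rise at speeds $0.9$ and $1/2$, which gives $f_1\le S_1$.

In case 4, we have $\nu=1.25$ and $\eta=0$, while $b$ and $h$ rise at speeds $1.8$ and $2$. This gives $f_1\le S_2-0.098d^2$.

In case 5, the levels $b$ and $h$ coincide and rise at speed $2.2$, so $L$ changes from $0$ to $y$ there. Also, $\eta$ rises at speed $0.36$. With $G(1)\ge0.98y$ and $\gamma\le y$, we get
$$f_1\le y+\varepsilon/2-0.98yz-0.49z^2-1.078y^2+0.36yz=Q(y)<0 .\qquad∎$$

## 3 A Deterministic Algorithm

Section 3.1 defines the algorithm. Section 3.2 shows that index rules cannot go below $2$ and states the main theorem, which is proved in Section 3.3.

### 3.1 The Algorithm

**Definition 4.** The algorithm TWO-LEVEL works as follows.

*Start.* Run all jobs with $u_j=0$, and give them size $0$. Test all other jobs with $t_j=0$, give them size $p_j$, and finish those with $p_j=0$. This takes no time. Choose $a>0$ so small that $a$ and $b=2.2a$ are admissible.

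*Main loop.* While an untouched job exists, first update the levels. Among the admissible pairs $(a',b')$ with $a'\ge a$ and $b'\ge b$ that do not increase $\Phi$, move to one that maximizes $a'+b'$. Then apply the first applicable rule below, with rates evaluated at $\gamma^*$.

- **(A)** Some untouched job has $t_j=a$. Test it. If $t_j+p_j<b$, process it at once and give it size $t_j+p_j$. Otherwise, leave it pending with size $\max\{p_j,b\}$.
- **(B)** The smallest pending size $\sigma$ satisfies $\sigma\le h$ and $\Delta_{\rm pend}(\sigma)\le\varepsilon/2$. Process that job.
- **(C)** Some untouched job has $u_j=b$. If $\Delta(b,\min\{t_j,b\})\le\varepsilon/2$, run it untested and give it size $\min\{t_j,b\}$. Otherwise, test it, process it at once, and give it size $\min\{t_j+p_j,b\}$.

*End.* Process the pending jobs in non-decreasing order of size.

The update of the levels maximizes over a non-empty compact set, so it is well defined. We treat it as an exact operation and do not study its running time. The algorithm uses only revealed information. The rules preserve admissibility, every assigned size is at most $q_j$, and pending jobs satisfy $p_j\le\sigma_j$. Lemma 8 below shows that some rule always applies.

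### 3.2 Comparison with Index Rules

A deterministic *index rule* uses only a job's own data to decide whether to test it and which priorities its operations get. Ties between a test and a processing operation are always broken in the same direction. A lower bound of $2$ is known for the two standard families of such rules [1, 4]. Instances of the kind used in [6] give the same bound for all of them.

**Lemma 5.** *For every deterministic index rule, there are instances with $w_j=t_j=1$ and $u_j=2$ on which $ALG\ge(2-o(1))\,OPT$ as $n\to\infty$.*

*Proof.* If the rule does not test, set all $p_j=0$. The ratio is then $2$.

If it tests and defers the outcome $2$ behind the other tests, set all $p_j=2$. Then $ALG\ge2n^2$ and $OPT=n^2+n$.

Otherwise, it processes the outcome $2$ at once. For even $n$, let the first $n/2$ tests reveal $2$ and the others reveal $0$. Then $ALG\ge5n^2/4$ and $OPT=5n^2/8+O(n)$. ∎

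The next theorem is stated in the original time units.

**Theorem 6.** *There is an absolute constant $C$ such that, on every instance, TWO-LEVEL satisfies*
$$ALG\ \le\ 1.98\cdot OPT+C\cdot\min\Big\{\frac{w_{\max}^2}{w_{\min}}\max_j\min\{t_j,u_j\},\ \ \sum_jw_jq_j\Big\}.$$

The first expression in the minimum is known in advance and does not grow with the number of jobs. The second is the cost that would remain if no job ever had to wait.

### 3.3 Analysis of the Competitive Ratio

The central point is that whenever $a$ cannot be raised for free, a job with $u_j=b$ can be finished cheaply, whatever its testing time. If its test is short, we test and process it. If its test is long, we run it untested. The following inequalities, proved in Appendix A, show that these two ranges of testing times leave no gap.

**Lemma 7.** *In a normalized state, evaluate all quantities at $\gamma=\gamma^*$, and suppose that*
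$$\gamma+\varepsilon/2\ \ge\ z\nu+0.49z^2+m\,yz. \tag{4}$$
*Then $\Delta_{\rm pend}(\sigma)\le\varepsilon/2$ for all $\sigma\in[b,h]$. Suppose further that*
$$\gamma+\varepsilon/2\ \ge\ z\nu+0.49z^2+m\,yz+\beta d^2. \tag{5}$$
*Then*
$$\theta:=\gamma-(\ell-\eta)z\ \ge\ \frac{(\ell-\eta)y+\eta z}{1+y+\nu}. \tag{6}$$
*Moreover, under (5), we have $S_1<0$ if $b>1.8$, and $\min\{S_1,S_2\}<0$ if $b=1.8$.*

**Lemma 8.** *In every iteration of the main loop, one of the rules (A)–(C) applies. Every finishing step in the main loop has rate at most $\varepsilon/2$, whatever the outcome of the test.*

*Proof.* Normalize the state after the update of the levels. By the choice of the levels, every further admissible raise increases $\Phi$.

The function $\Delta(\sigma,\sigma)$ is affine in $\sigma$. Its values at the ends of $[1,b]$ are $\Delta(1,1)=-\gamma-\eta y$ and $\Delta(b,b)=(\ell-\eta)z-1-\gamma$. Hence
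$$\Delta(\sigma,\sigma)\le0\qquad\text{for all }\sigma\in[1,b]. \tag{7}$$
This settles the rate in rule (A), and the rate in rule (B) is at most $\varepsilon/2$ by definition. Assume from now on that neither (A) nor (B) applies. In particular, all untouched jobs have $t_j>1$.

*Case $\ell=\varepsilon/2$.* A pending job of size $b$ would have rate at most $\ell=\varepsilon/2$, so all pending sizes exceed $b$. If no untouched job had $u_j=b$, we could raise $b$ by Lemma 3(2). So rule (C) applies. Since $\Delta(b,\sigma)\le\ell=\varepsilon/2$ for $\sigma\ge1$, the job is run untested, at a rate of at most $\varepsilon/2$.

*Case $\ell>\varepsilon/2$.* A small raise of $a$ is admissible, so the condition of Lemma 3(1) fails. This gives (4). By Lemma 7, rule (B) would apply if some pending job had size at most $h$. Hence $D(h)=d$, and the failure of that condition gives (5).

Suppose that no untouched job has $u_j=b$. Then small common scalings of the levels are admissible, and so are small raises of $b$ if $b<2.2$. By Lemma 7, one of the cases 2–5 of Lemma 3 holds, which is a contradiction. So rule (C) applies to some job $j$.

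If $j$ is run untested, its rate is at most $\varepsilon/2$ by definition. Otherwise $\Delta(b,\min\{t_j,b\})>0$, and (7) forces $t_j<b$. By (6),
$$\Delta(b,1+\theta)=(\ell-\eta)y+\eta z-\theta(1+y+\nu)\le0 .$$
Since $\Delta(b,\sigma)$ is decreasing in $\sigma$, it follows that $t_j<1+\theta$.

If the test reveals $t_j+p_j\le b$, the rate is at most $0$ by (7). If not, then $p_j\le u_j=b$ gives
$$\Delta(t_j+p_j,b)\le\Delta(t_j+b,b)=t_j-1-\theta<0 .\qquad∎$$

*Proof of Theorem 6.* If no untouched job remains after the start, the algorithm follows Smith's rule and is optimal. Assume otherwise. We bound the potential at the start, during the main loop, and at the end.

*Start.* We have $\mathrm{cost}=0$, $N=0$ and $b=h=2.2a$. In normalized units, every scenario satisfies
$$f(\gamma)=\gamma-0.49(1+1.2y^2)+0.36yz+\varepsilon/2\le Q(y)<0 .$$
So $\Phi<0$.

*Main loop.* Each iteration performs an operation, so there are at most $2n$ iterations. By Lemmas 2 and 8, $\Phi$ can increase only in a finishing step with $w_j>\varepsilon P/(2K)$. Call such a step *heavy*. It increases $\Phi$ by at most $Kaw_j^2$. We bound the total increase in two ways.

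First, $a\le q_j$ when job $j$ is finished, and each job is finished only once. The total increase is thus at most $K\sum_jw_j^2q_j$. In the original time units, this is $K\sum_jw_jq_j$.

Second, $P<2Kw_{\max}/\varepsilon$ at the first heavy step. Hence the jobs finished in heavy steps satisfy $\sum w_j^2\le2Kw_{\max}^2/\varepsilon$. At each of these steps an untouched job exists. In the original time units, this gives $a\le\max_j\min\{t_j,u_j\}/w_{\min}$.

With $C:=\max\{K,2K^2/\varepsilon\}$, the potential after the main loop is therefore at most the additive term of the theorem.

*End.* Now $x=0$, so $\gamma=z=0$ and $L\le D$. Processing the pending jobs in order of size costs at most
$$\frac12\int_0^\infty D^2\,ds+\frac12\sum_{j\text{ pending}}w_j^2\sigma_j .$$
Since $\sigma_j\le q_j$ for all jobs, we have $M\ge N+D$. Using (1) and then (2),
$$ALG-R\cdot OPT\ \le\ \mathrm{cost}+\frac12\int_0^\infty\big(D^2-R(N+D)^2\big)\,ds\ \le\ \Phi .\qquad∎$$

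## 4 Conclusion

Scheduling with optional tests admits a deterministic asymptotic ratio below $2$, even with arbitrary testing times, upper limits and weights. By Lemma 5, no deterministic index rule achieves this.

The main open question is whether job-dependent testing times are harder than the case of identical jobs, that is, whether the optimal ratio exceeds $1.8667\ldots$. Our potential records only two levels for the untouched jobs, and a tight analysis may need their whole distribution. It also remains open to remove the additive term and to extend the method to parallel machines.

## Appendix A: Proof of Lemma 7

We use $y+z=1$, $d=y-\gamma\ge0$, $x=z+\gamma$ and $\varepsilon/2=0.0005$. Since $\Delta_{\rm pend}$ is non-decreasing in $\sigma$, it suffices to bound it at $\sigma=h$.

### A.1 The Case $b\le1.8$

Here $\ell\le0.8$, $\eta=0$, $\nu=1/\ell\ge1.25$ and $h-b=1-\ell$.

**Pending jobs.** By (4), $\Delta_{\rm pend}(h)=z-\ell\gamma\le\ell\varepsilon/2\le\varepsilon/2$.

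**Inequality (6).** We first show that (5) implies
$$\gamma>0.25+0.6z. \tag{8}$$
Suppose not. Then (5) gives $0.65z\le0.2505$, so $z<0.39$ and $d\ge0.75-1.6z>0$. Substituting in (5) yields
$$\varepsilon/2\ \ge\ 0.65z+0.49z^2+0.98(0.75-1.6z)^2-0.25=0.30125-1.702z+2.9988z^2 .$$
The right side always exceeds $0.05$, a contradiction.

From (8),
$$\theta>0.25-0.2z=0.05+0.2y\ \ge\ \frac{0.8y}{2.25+y}\ \ge\ \frac{\ell y}{1+y+\nu}.$$
The middle inequality is equivalent to $0.2(y-0.75)^2\ge0$. This proves (6).

**The sign of $S_1$ or $S_2$ for $b=1.8$.** If $z\le1/4$, then $y\ge3/4$, and (8) gives $d\le y-1/4\le3y/4$. Hence
$$S_1\le y(-0.352y+0.9z)<0.$$
If $z>1/4$, then $\gamma-0.882y^2\le y-0.882y^2<0.284$, while $1.25z>0.312$. Hence $S_2<0$.

### A.2 The Case $b>1.8$

Here $0.8<\ell\le1.2$ and $0<\eta\le0.36$. Also $\ell=0.8+10\eta/9$ and $h-b=(1.2-\ell)/2\le0.2$.

**Pending jobs.** Since $\nu\ge(1-0.36y)/1.2$, inequality (4) gives
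$$\gamma+\varepsilon/2\ \ge\ z\,(\nu+0.49z+1.62y)\ \ge\ z\,(1.32+0.83y). \tag{9}$$
In particular, $z\le0.8(\gamma+\varepsilon/2)$. Moreover, $\ell-\eta+h-b=1.32-0.4\ell\le1$. Therefore
$$\Delta_{\rm pend}(h)\le z-0.8\gamma\le\varepsilon/2 .$$

**Two consequences of (5).** If $\gamma=0$, the right side of (5) is at least $0.49(z^2+y^2)\ge0.245$, which is impossible. So $\gamma>0$, and $\nu\ge0.98y$ by (3). Thus
$$\gamma+\varepsilon/2\ \ge\ 2.6yz+0.49z^2+0.539d^2. \tag{10}$$
We claim that
$$z<0.36\qquad\text{and}\qquad\gamma>0.275+z. \tag{11}$$

If $z\ge0.36$, then (10) and $\gamma\le y\le0.64$ give
$$\varepsilon/2\ge y(2.6z-1)+0.49z^2\ge-0.041+0.063,$$
which is false.

If $z<0.36$ and $\gamma\le0.275+z$, then $d\ge0.725-2z>0$, and (10) gives
$$\varepsilon/2\ \ge\ 2.6z(1-z)+0.49z^2+0.539(0.725-2z)^2-0.275-z\ \ge\ 0.0083+0.0369z+0.046z^2 .$$
This is false as well, so (11) holds.

**Inequality (6).** By (11) and $\ell-\eta\le0.84$, we have $\theta>0.275+0.16z$. Also $1+y+\nu\ge1+1.98y$, and
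$$(\ell-\eta)y+\eta z=0.8y+\eta(1+8z)/9 .$$
For $z<0.36$,
$$(0.275+0.16z)(1+1.98y)-0.8y=0.0195+0.7323z-0.3168z^2\ge0.0195+0.618z .$$
It therefore suffices to prove
$$\eta(1+8z)/9\ \le\ 0.0195+0.618z. \tag{12}$$

For $z\ge0.07$, inequality (12) follows from $\eta\le0.36$. For $z<0.07$, we rewrite $\nu\ge0.98y$ as
$$\eta\,(y-z+49y/45)\le1-0.784y .$$
Since $y>0.93$, this gives $\eta<0.271/1.87<0.15$, and (12) follows again.

**The sign of $S_1$.** By (11), $y>0.64$, so (9) gives $\gamma+\varepsilon/2\ge1.85z$. Together with $\gamma>0.275$, this yields
$$0.9z\le0.487\gamma+0.00025<0.49\gamma .$$
Since $y^2-d^2\ge\gamma y$, we conclude that
$$S_1\le-0.49(y^2-d^2)+0.9yz\le-y\,(0.49\gamma-0.9z)<0 .\qquad∎$$
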